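# Almost-Sure Winning with Finite Memory in Stochastic Parity Games with Two-Sided Imperfect Information

Claude

*Autonomous unpublished manuscript*

## Abstract

We study stochastic parity games in which both players have imperfect information. We ask whether the first player has a randomised finite-memory strategy that wins almost surely against all finite-memory strategies of the second. This was known to be decidable for Büchi objectives, and for parity objectives when the second player is absent or perfectly informed. We prove that it is undecidable in general, already for co-Büchi objectives and two blind players, and that hierarchical information restores decidability. Our main result is that the problem is 2EXPTIME-complete when the first player observes everything the second does and may randomise her memory updates.

In this case the strategy quantifiers come in the order that techniques for hierarchical information do not handle. We go through an intermediate problem in which the order is reversed: the opponent's options are computed on his coarse observations, and the first player's commitments are chosen inside that computation, on her finer ones. We also treat the opposite hierarchy, for deterministic memory updates, using tree automata.

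## 1 Introduction

Stochastic games on graphs model a controller, Eve, who faces an opponent, Adam, and random events. Parity objectives capture all ω-regular specifications. The basic qualitative question is whether Eve can meet such an objective with probability one.

**Imperfect information.** In *games with signals*, each player sees only his or her own actions and a private signal. Almost-sure winning is decidable for reachability and Büchi objectives [3, 12], and finite memory suffices for them. For co-Büchi objectives it is undecidable even without an opponent [1]. That result relies on strategies with infinite memory.

**Finite memory.** This motivated the study of finite-memory strategies. Almost-sure parity then becomes EXPTIME-complete without an opponent [6]. It remains decidable [16], and EXPTIME-complete [10], against a perfectly informed opponent. To our knowledge, the problem has remained open when the opponent also has imperfect information. It has remained open even when Eve is perfectly informed.

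**Main result.** We show that the general problem is undecidable. The proof uses deterministic games in which neither player receives any signal. We then consider *hierarchical* games, in which one player observes all actions and signals of the other. If Eve is better informed, the problem is 2EXPTIME-complete. If Adam is better informed, and Eve's memory is a function of her observations so that he knows it too, the problem is in 2EXPTIME.

**Approach.** We build on the treatment of hierarchical information by Berthon, Maubert, Murano, Rubin and Vardi [2]. They eliminate nested strategy quantifiers, innermost first, provided that inner quantifiers observe at least as much as outer ones. Each step narrows an automaton to the coarser observation. The hidden state is kept inside the automaton, so objectives need not be observable. When Adam is better informed, our problem has this form.

When Eve is better informed, the outer quantifier is the finer one, and that theorem does not apply. We restore the order as follows. Randomised updates let Eve keep all her options open at once. Against such a strategy, Adam's best reply is described by a family of sets indexed by his own observations. Eve's remaining choices are *commitments* to avoid an odd priority for as long as Adam stays within that family. They are quantified inside Adam's reply and use finer information. Keeping a commitment is a problem of the same kind, with fewer states left to protect.

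**Complexity.** Commitments may be nested quadratically deep, and each level applies a subset construction. The exponentials do not accumulate, because the sets built at earlier levels depend only on Adam's observations. They are therefore shared by all members of any set built later.

**Related work.** Bertrand, Genest and Gimbert [3] introduced three ideas that we use: a player may guess the hidden situation by luck, may switch privately to a specialised strategy, and may reason about the other's beliefs. Our lower bound is theirs. The survey [9] describes the wider landscape, and [5, 8] study pure strategies.

Chatterjee and Doyen [7] study pure strategies under both hierarchies. They handle parity objectives when the opponent is better informed, and reachability and safety objectives in the opposite case. Our Theorem 2.9 is close to their first result, and we include it to show the direct use of the method of [2]. The main contributions are Theorems 2.6 and 2.8.

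**Outline.** Section 2 defines the problem and states the results. Section 3 proves undecidability. Section 4 introduces and solves the intermediate problem, and Section 5 derives the results on hierarchical games. Section 6 gives two applications, and Section 7 concludes.

## 2 Stochastic games with signals

### 2.1 Notations

We write $\mathrm{Dist}(X)$ for the set of probability distributions on a finite set $X$. A *bottom component* of a finite directed graph is a strongly connected component with no outgoing edge. Our graphs have no dead ends, so every vertex of a bottom component has a predecessor in that component.

A run of a finite Markov chain almost surely enters a bottom component of the underlying graph and visits all its vertices infinitely often. Each reachable bottom component is entered with positive probability.

### 2.2 Games and strategies

**Definition 2.1 (Games).** A *game* is a tuple $\mathcal G=(S,s_\iota,A,B,C,D,\delta,\Omega)$ where

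- $S$ is a finite set of states and $s_\iota\in S$ is the initial state,
- $A$ and $B$ are the finite nonempty sets of actions of Eve and Adam,
- $C$ and $D$ are their finite sets of signals,
- $\delta:S\times A\times B\to\mathrm{Dist}(S\times C\times D)$ is the transition function, and
- $\Omega:S\to\mathbb N$ assigns priorities.

In each round the players choose $a$ and $b$ simultaneously, and $(s',c,d)$ is drawn from $\delta(s,a,b)$. Eve observes $(a,c)$ and Adam observes $(b,d)$. If $(s',c,d)$ has positive probability, we speak of a *transition* from $s$ to $s'$ with *label* $(a,b,c,d)$. Eve wins a play if the least priority seen infinitely often is even. We let $P$ be the set of odd priorities of $\mathcal G$.

**Definition 2.2 (Strategies).** A *finite-memory strategy* for Eve is a tuple $\sigma=(M,m_\iota,\mathrm{act},\mathrm{upd})$ with $M$ finite, $m_\iota\in M$, $\mathrm{act}:M\to\mathrm{Dist}(A)$ and $\mathrm{upd}:M\times A\times C\to\mathrm{Dist}(M)$. It has *deterministic updates* if every value of $\mathrm{upd}$ is a point mass. Strategies $\tau$ for Adam are defined in the same way from $B$ and $D$, with memory set $N$. The strategy $\sigma$ is *winning* if Eve wins with probability one against every finite-memory $\tau$.

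Two strategies induce a Markov chain on $S\times M\times N$, whose underlying graph we call their *product*. A bottom component is *$p$-bad* if its least priority is $p\in P$, and *bad* if it is $p$-bad for some $p$. Thus $\sigma$ is winning iff no product has a reachable bad component.

Only supports matter. From now on $\mathrm{act}$ and $\mathrm{upd}$ denote nonempty sets, and distributions may be taken uniform.

### 2.3 Discussion on the definitions

**Adam's memory.** Adam must be restricted as well. Otherwise the case where Eve has one action and Adam is blind already contains the emptiness problem for probabilistic Büchi automata, which is undecidable [1]. For a perfectly informed Adam, the usual setting of [10, 16], the restriction makes no difference.

**Private memory.** Randomised updates, as in [3, 6], give Eve information that Adam lacks even if he sees all her actions and signals. The next example, of a kind familiar from concurrent games [11], shows that this matters.

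**Example 2.3.** Eve may *wait* or *strike*, Adam may *hide* or *run*, and both see everything after each round. The pair (strike, run) leads to a sink of priority 2. The pairs (strike, hide) and (wait, run) cause a visit to priority 1, and (wait, hide) causes a visit to priority 2.

With deterministic updates Eve loses: Adam hides when she may strike, and runs otherwise.

With randomised updates she wins with two memory states. In the *free* state she plays both actions. In the *committed* state she waits until Adam runs. After a round in the free state, and after each run, she picks one of the two states at random. In a bottom component outside the sink Adam never runs, since after one run Eve may stay free until the next and then strike. So in such a component she is committed, and priority 1 does not occur.

### 2.4 Almost-sure winning and hierarchical instances

**Definition 2.4.** The *almost-sure problem* asks, given a game, whether Eve has a winning finite-memory strategy. The *almost-sure problem with deterministic updates* asks for one with deterministic updates.

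Given $\sigma$, a pair $(s,m)$ is *reachable* if it is reached with positive probability when Adam always plays all his actions. The following lemma is the guessing argument of [3].

**Lemma 2.5.** A strategy $\sigma$ is not winning iff, for some finite-memory $\tau$, the product has a bad component containing a vertex $(s,m,n)$ with $(s,m)$ reachable.

*Proof.* If $\sigma$ is not winning, some product has a reachable bad component. Conversely, let $(s,m)$ be reachable in $k$ rounds. Adam plays all actions for $k$ rounds and then follows $\tau$ from $n$. The bad component is entered with positive probability. ∎

**Theorem 2.6.** Both almost-sure problems are undecidable. This holds for games with deterministic transitions, priorities in $\{1,2\}$, and a single signal for each player.

**Definition 2.7 (Hierarchical instances).** *Eve is better informed* if there is a map $\mathrm{pub}:C\to B\times D$ such that every transition label $(a,b,c,d)$ satisfies $(b,d)=\mathrm{pub}(c)$. Symmetrically, *Adam is better informed* if $d$ determines $(a,c)$ in every transition label.

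Our main result is the following.

**Theorem 2.8.** For games in which Eve is better informed, the almost-sure problem is 2EXPTIME-complete.

**Theorem 2.9.** For games in which Adam is better informed, the almost-sure problem with deterministic updates is in 2EXPTIME.

## 3 Undecidability

### 3.1 Regular invariants

We reduce from a question of the kind met in regular model checking [4]. Let $\Sigma$ be an alphabet containing $\vdash$, $\dashv$ and an idle letter $\diamond$. A word is *framed* if it starts with $\vdash$, ends with $\dashv$, and has none of these three letters in between.

A *regular system* is a triple $(I,R,F)$. Here $I\neq\emptyset$ and $F$ are regular sets of framed words, and $R$ is a set of pairs of framed words of equal length that is regular over $\Sigma\times\Sigma$. An *invariant* is a set $J\subseteq\Sigma^*$ such that $I\subseteq J$, $J\cap F=\emptyset$, and $v\in J$ whenever $u\in J$ and $(u,v)\in R$.

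**Lemma 3.1.** It is undecidable whether a regular system has a regular invariant.

*Proof.* Take a deterministic Turing machine with a one-way tape, run on the empty input. Encode its configurations on finite tapes by framed words. Let $I$ contain the initial configurations of all lengths, $R$ the steps that stay within the tape, and $F$ the rejecting configurations.

If the machine rejects, there is no invariant. If it accepts, the words reachable from $I$ form an invariant. This invariant is regular: up to a finite set, it consists of finitely many configurations, each padded with arbitrarily many blanks. A decision procedure would therefore separate the accepting machines from the rejecting ones, which is impossible. ∎

### 3.2 Proof of Theorem 2.6

**Constructing the game.** Eve's actions are the letters of $\Sigma$. Adam's actions are the pairs in $\Sigma\times\Sigma$ and three *commands*: start, step and stop. The pairs played since the last command form a *block*, which spells two words $u$ and $v$. Let $w$ be the word spelled by Eve during the same rounds. A command ends the block, with the following effect.

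- On start with $v\in I$: if $w=v$ the game enters a sink $\top$, and otherwise a *fault* occurs.
- On step with $(u,v)\in R$: if $w=v$ the game enters $\top$, and otherwise a fault occurs if $w=u$.
- On stop with $u\in F$: a fault occurs if $w=u$.

In all other cases the command has no effect. In particular, Adam can *idle* by issuing commands on empty blocks.

A state of the game stores the states of deterministic automata for $I$, $R$ and $F$, two bits telling whether $w=u$ and $w=v$ so far, and a flag for a fault in the last round. States with the flag have priority 1. All others, including $\top$, have priority 2. Each player has one signal.

We show that a winning strategy yields a regular invariant, and that a regular invariant yields a winning strategy with deterministic updates. Both parts of the theorem then follow from Lemma 3.1.

**From strategies to invariants.** Let $\sigma$ be winning. Its memory evolves independently of Adam. Take a reachable bottom component $M_0$ of its memory graph, and let $J$ be the regular set of words that $\sigma$ can spell from some state of $M_0$.

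Suppose that $J$ is not an invariant. Then Adam has one of the following *attacks*:

- the block $(v,v)$ followed by start, where $v\in I\setminus J$;
- the block $(u,v)$ followed by step, where $(u,v)\in R$, $u\in J$ and $v\notin J$;
- the block $(u,u)$ followed by stop, where $u\in J\cap F$.

Let $\tau$ repeat this attack forever, idling for a random number of rounds before each repetition. For $m\in M_0$ the pair $(s_\iota,m)$ is reachable, since Adam can idle. Start the product there, with $\tau$ idle.

The sink is unreachable, because in the first two cases Eve cannot spell $v$, and stop never leads to $\top$. A fault is reachable from every reachable vertex. In the first case every attack causes one. In the other two, Adam may idle while Eve moves to a memory state from which she can spell $u$. Hence every bottom component reached is bad, contradicting Lemma 2.5.

**From invariants to strategies.** Let $J$ be a regular invariant. We may assume that all its words are framed. Eve has an idle memory state, in which she plays $\diamond$ or begins a word of $J$. She spells this word at random along a trim deterministic automaton for $J$, and becomes idle again after $\dashv$. Her updates are deterministic, and every framed factor of her sequence of actions belongs to $J$.

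Suppose that, against some $\tau$, a reachable bottom component $\Gamma$ contains a fault. Take a cycle of $\Gamma$ through this fault, and let $(u,v)$ be the block that causes it. The command is not stop, for otherwise Eve would have spelled $u\in F\cap J$. If it is start, then $v\in I\subseteq J$. If it is step, then Eve spelled $u$, so $u\in J$ and again $v\in J$.

Keep Adam's actions and memory states along many repetitions of the cycle, but change Eve's behaviour. She returns to her idle state, waits until an occurrence of this block begins, and spells $v$. As neither player observes the other, this is a path of the product. It leads from $\Gamma$ to $\top$, which is impossible. ∎

## 4 Arenas and commitments

In this section Eve is better informed. A transition label is then determined by $(a,c)$. For $Z\subseteq S$, we write $Z\cdot(a,c)$ for the set of states reached from $Z$ by a transition with that label.

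### 4.1 Arenas

An arena records what Eve knows, which actions she may still play, and which states she still has to protect against each odd priority.

**Definition 4.1 (Arenas).** An *arena* $\mathcal A$ consists of

- finite sets $Q$ and $X$ of *public* and *private components*, and a set $V\subseteq Q\times X$ of *nodes*;
- for each node $v$, a nonempty *belief* $K(v)\subseteq S$ and a set $\mathrm{perm}(v)\subseteq A$ of *permitted* actions;
- for each node $v$ and $p\in P$, a set $H_p(v)\subseteq K(v)$ of *$p$-exposed* states;
- for each $a\in\mathrm{perm}(v)$ and each $c$ with $K(v)\cdot(a,c)\neq\emptyset$, a *successor* $v\cdot(a,c)\in V\cup\{\mathrm{exit}\}$.

Whenever $v'=v\cdot(a,c)$ is a node, we require that $K(v')=K(v)\cdot(a,c)$. We also require that the public component of $v'$ depend only on that of $v$ and on $\mathrm{pub}(c)$.

**Definition 4.2 (Controllers).** A *controller* for $\mathcal A$ is a finite set $M$ with a map $\nu:M\to V$ and nonempty sets $\mathrm{act}(m)\subseteq\mathrm{perm}(\nu(m))$. Whenever $a\in\mathrm{act}(m)$ and $\nu(m)\cdot(a,c)$ is a node $v'$, it also has a nonempty set $\mathrm{upd}(m,a,c)\subseteq\nu^{-1}(v')$.

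The product of $M$ with a strategy $\tau$ of Adam has all vertices $(s,m,n)$ with $s\in K(\nu(m))$, and one sink. Edges are defined as before, except that an edge goes to the sink when the arena exits.

A bottom component other than the sink is *$p$-bad* if all its vertices satisfy $s\in H_p(\nu(m))$ and one of them satisfies $\Omega(s)=p$. The controller is *correct* if no product with a finite-memory $\tau$ has a bad component, reachable or not.

We let $\mathrm{Win}(\mathcal A)$ be the set of nodes used by correct controllers. A disjoint union of correct controllers is correct, so a single one uses all these nodes.

**Theorem 4.3.** Given an arena $\mathcal A$, one can compute $\mathrm{Win}(\mathcal A)$ and a correct controller that uses all its nodes.

### 4.2 Contexts and commitments

**Contexts.** A *$p$-context* is a nonempty set $\beta$ of pairs $(s,v)$ with $s\in H_p(v)$, in which all nodes have the same public component. It stands for what Adam considers possible when Eve plays all permitted actions. Its update under Adam's observation $(b,d)$ is

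$$\beta\cdot(b,d)=\{(s',\,v\cdot(a,c)) : (s,v)\in\beta,\ a\in\mathrm{perm}(v),\ \mathrm{pub}(c)=(b,d),\ s'\in\{s\}\cdot(a,c)\}.$$

All nodes in this set have the same public component. So it is a $p$-context, unless it is empty or contains an exit or a state that is not $p$-exposed.

Let $\mathcal F$ be a family of $p$-contexts. An action $b$ is *$\mathcal F$-allowed* at $\beta$ if every nonempty set $\beta\cdot(b,d)$ belongs to $\mathcal F$.

**Commitments.** Eve may bet that the current state is $s$ and that Adam's context is $\beta$. She then promises to keep the descendants of $s$ away from priority $p$ for as long as Adam plays allowed actions. Being better informed, she can track both the descendants and the context.

**Definition 4.4 (Commitment arena).** The nodes of $\mathcal A[p,\mathcal F]$ are the triples $(v,\beta,Z)$ such that $\beta\in\mathcal F$, $Z$ is a nonempty set of states with no state of priority $p$, and $Z\times\{v\}\subseteq\beta$. For such a node, with $v=(q,x)$:

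- the public component is $(q,\beta)$ and the private component is $(x,Z)$;
- the belief is $K(v)$;
- the $p$-exposed states are $H_p(v)\setminus Z$, and for $p'\neq p$ the $p'$-exposed states are $H_{p'}(v)$.

Let $a\in\mathrm{perm}(v)$, let $c$ satisfy $K(v)\cdot(a,c)\ne\emptyset$, and put $(b,d)=\mathrm{pub}(c)$ and $Z'=Z\cdot(a,c)$. The commitment is *released* by $(a,c)$ if $Z'=\emptyset$ or $b$ is not $\mathcal F$-allowed at $\beta$.

The action $a$ is permitted at $(v,\beta,Z)$ if $Z'$ has no state of priority $p$ for every $c$ that does not release the commitment. The successor is then exit if the commitment is released, and $(v\cdot(a,c),\ \beta\cdot(b,d),\ Z')$ otherwise.

This successor is well defined. Without a release, $\beta\cdot(b,d)$ contains $Z'\times\{v\cdot(a,c)\}$. It is therefore nonempty and belongs to $\mathcal F$, so $v\cdot(a,c)$ is a node. In particular, $\mathcal A[p,\mathcal F]$ exits whenever $\mathcal A$ does.

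The *rank* of an arena is $\max_v\sum_{p\in P}|H_p(v)|$, or 0 if it has no node. At each node of $\mathcal A[p,\mathcal F]$ we have $\emptyset\neq Z\subseteq H_p(v)$. So if $\mathcal F\neq\emptyset$, the rank of $\mathcal A[p,\mathcal F]$ is smaller than that of $\mathcal A$.

### 4.3 Refuted nodes

For $p\in P$, let $\mathcal F^p_0$ be the family of all $p$-contexts. Let $\mathcal F^p_{i+1}$ consist of those $\beta\in\mathcal F^p_i$ such that

1. some action is $\mathcal F^p_i$-allowed at $\beta$, and
2. no node of the form $(v,\beta,\{s\})$ belongs to $\mathrm{Win}(\mathcal A[p,\mathcal F^p_i])$.

This sequence decreases, and we call its limit $\mathcal F^p$. A node $v$ is *refuted* if $\mathrm{perm}(v)=\emptyset$, or if $\{(s,v)\}\in\mathcal F^p$ for some $p$ and $s$.

**Lemma 4.5.** No refuted node belongs to $\mathrm{Win}(\mathcal A)$.

*Proof.* Let $M$ be a correct controller, $m\in M$ and $v=\nu(m)$. Then $\mathrm{perm}(v)\neq\emptyset$. Suppose that $\{(s,v)\}\in\mathcal F$, where $\mathcal F=\mathcal F^p$. Every member of $\mathcal F$ satisfies conditions 1 and 2 with respect to $\mathcal F$ itself.

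Let $\tau$ have memory set $\mathcal F$. At $\beta$ it plays all $\mathcal F$-allowed actions, and there is one by condition 1. It updates $\beta$ to $\beta\cdot(b,d)$ if this set is in $\mathcal F$, and arbitrarily otherwise.

By induction, every vertex reachable from $(s,m,\{(s,v)\})$ has the form $(s',m',\beta)$ with $(s',\nu(m'))\in\beta$. So the sink is not reached, and all states met are $p$-exposed. Let $\Gamma$ be a bottom component reachable from there. Since $M$ is correct, $\Gamma$ has no state of priority $p$.

*A controller for $\mathcal A[p,\mathcal F]$.* Let $M'$ be the set of triples $(m',\beta,Z)$ with $Z\neq\emptyset$ and $Z\times\{m'\}\times\{\beta\}\subseteq\Gamma$. Such a triple has node $(\nu(m'),\beta,Z)$ and plays $\mathrm{act}(m')$. It updates $m'$ as $M$ does, and updates $\beta$ and $Z$ as the arena does.

Suppose that $(a,c)$, with $a\in\mathrm{act}(m')$, does not release the commitment, and let $(b,d)=\mathrm{pub}(c)$. Then $\tau$ may play $b$ at $\beta$. As $\Gamma$ has no outgoing edge,

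$$\big(Z\cdot(a,c)\big)\times\mathrm{upd}(m',a,c)\times\{\beta\cdot(b,d)\}\subseteq\Gamma .$$

Hence $Z\cdot(a,c)$ avoids priority $p$, so $a$ is permitted. The same inclusion shows that the updates stay in $M'$. Thus $M'$ is a controller.

*It is correct.* Let $\Gamma'$ be a $p'$-bad component of the product of $M'$ with some $\tau'$. Forget the components $\beta$ and $Z$ of the memory. The image of $\Gamma'$ is strongly connected in the product of $M$ and $\tau'$.

Every edge from a vertex of the image lifts to an edge from $\Gamma'$ with the same label. The lifted edge does not go to the sink, so the original edge stays in the image. The image is therefore a bottom component. It is $p'$-bad, because states exposed in $\mathcal A[p,\mathcal F]$ are exposed in $\mathcal A$. This contradicts the correctness of $M$.

Now take any $(s',m',\beta)\in\Gamma$. Then $(m',\beta,\{s'\})\in M'$, so $(\nu(m'),\beta,\{s'\})\in\mathrm{Win}(\mathcal A[p,\mathcal F])$. This contradicts condition 2 for $\beta$. ∎

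**Lemma 4.6.** If no node of $\mathcal A$ is refuted, then $\mathrm{Win}(\mathcal A)=V$.

*Proof.* For each $p$, and each stage $i$ up to stabilisation, fix a correct controller $M_{p,i}$ for $\mathcal A[p,\mathcal F^p_i]$ that uses all winning nodes of this arena.

**Construction.** The controller $M$ has one *free* memory state for each $v\in V$, also written $v$, together with all states of all the $M_{p,i}$. The free state $v$ has node $v$. A state of $M_{p,i}$ with node $(v,\beta,Z)$ also gets node $v$. To *restart at $v'$* is to move to any state of $M$ with node $v'$, free or not.

- The free state $v$ plays all of $\mathrm{perm}(v)$, which is nonempty. After $(a,c)$ it restarts at $v\cdot(a,c)$, unless $\mathcal A$ exits.
- A state of $M_{p,i}$ behaves as in $M_{p,i}$. If its commitment is released and $\mathcal A$ does not exit, it restarts at the successor node of $\mathcal A$.

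**Correctness.** Suppose that $\Gamma$ is a $p$-bad component of the product of $M$ with some $\tau$. Call a vertex free if Eve's memory state in it is free.

*Case 1: $\Gamma$ has no free vertex.* Every restart may lead to a free state, so no restart is possible from $\Gamma$. Hence $\Gamma$ lies within one $M_{p',i}$, and no commitment is released from it. So $\Gamma$ is a bottom component of the product of $M_{p',i}$ with $\tau$. If $p'\neq p$, it is $p$-bad there, which is impossible.

So let $p'=p$, and write $(v,\beta,Z)$ for the node of a vertex $(s,m,n)$ of $\Gamma$. If $s\in Z$ at one vertex, the same holds at its successors, and so throughout $\Gamma$. Then $\Gamma$ avoids priority $p$, a contradiction. Otherwise $s\in H_p(v)\setminus Z$ throughout $\Gamma$. Then $\Gamma$ is $p$-bad for $M_{p,i}$, which is again a contradiction.

*Case 2: $\Gamma$ has a free vertex.* Say that a memory state $n$ of $\tau$ *supports* a $p$-context $\beta$ if the free vertex $(s,v,n)$ belongs to $\Gamma$ for all $(s,v)\in\beta$. We use two facts.

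**(a)** If $n$ supports $\beta$, $b\in\mathrm{act}(n)$ and $n'\in\mathrm{upd}(n,b,d)$, then $\beta\cdot(b,d)$ is empty or is a $p$-context supported by $n'$.

Indeed, a free state plays all permitted actions and may stay free. Moreover $\Gamma$ has no outgoing edge, and all its states are $p$-exposed.

**(b)** If the free vertex $(s,v,n)$ is in $\Gamma$, then $(s,m,n)\in\Gamma$ for every $m\in M$ with node $v$.

Indeed, $(s,v,n)$ has a predecessor in $\Gamma$, and every edge into a free vertex is a restart.

We show by induction on $i$ that every supported context belongs to $\mathcal F^p_i$. This is clear for $i=0$. Assume it for $i$, and let $n$ support $\beta$.

By (a) and the induction hypothesis, every action in $\mathrm{act}(n)$ is $\mathcal F^p_i$-allowed at $\beta$. This gives condition 1, and the same argument applies to every supported context.

Suppose that condition 2 fails. Then some $m\in M_{p,i}$ has a node $(v,\beta,\{s\})$, and $(s,m,n)\in\Gamma$ by (b). We claim that every vertex $(s',m',n')$ reachable from $(s,m,n)$ satisfies the following:

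> $m'\in M_{p,i}$, its node $(v',\beta',Z')$ has $s'\in Z'$, and $n'$ supports $\beta'$.

This holds at $(s,m,n)$. Consider an edge from a vertex where it holds. Adam's action is allowed at $\beta'$, because $n'$ supports $\beta'$. The updated set $Z'\cdot(a,c)$ contains the next state, so it is nonempty. Hence the commitment is not released, and by (a) the property holds at the next vertex.

The sets $Z'$ avoid priority $p$, so this priority is unreachable from $(s,m,n)$. But $\Gamma$ is strongly connected and contains priority $p$. So condition 2 holds, and $\beta\in\mathcal F^p_{i+1}$.

Finally, take a free vertex $(s,v,n)\in\Gamma$. The context $\{(s,v)\}$ is supported by $n$, so it belongs to $\mathcal F^p$. Then $v$ is refuted, contrary to our assumption. ∎

### 4.4 Proof of Theorem 4.3

We use induction on the rank. The families $\mathcal F^p_i$ are computable. If $\mathcal F^p_i$ is empty there is nothing to do, and otherwise $\mathcal A[p,\mathcal F^p_i]$ has smaller rank. We can thus compute the refuted nodes.

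If there are none, Lemma 4.6 gives the winning set and a controller. Otherwise we delete the refuted nodes, and we withdraw every action that may lead to one of them. By Lemma 4.5, correct controllers use neither these nodes nor these actions. So the new arena has the same correct controllers. It has fewer nodes and no larger rank, and we repeat. ∎

## 5 Solving hierarchical instances

### 5.1 When Eve is better informed

**Reduction to arenas.** Let $\mathcal A_0$ have one public component, and let its nodes be the nonempty sets $K\subseteq S$. The belief of $K$ is $K$, and $H_p(K)=\{s\in K:\Omega(s)\ge p\}$. All actions are permitted, the successor is $K\cdot(a,c)$, and there is no exit. The two notions of bad component coincide in $\mathcal A_0$.

**Proposition 5.1.** Eve has a winning finite-memory strategy iff $\{s_\iota\}\in\mathrm{Win}(\mathcal A_0)$.

*Proof.* A correct controller, started in a memory state with node $\{s_\iota\}$, is a winning strategy. Its updates on impossible observations can be chosen arbitrarily.

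Conversely, let $\sigma$ be winning. Add Eve's belief to its memory, and keep only the memory states $(m,K)$ that can occur. This gives a controller for $\mathcal A_0$, which is still winning as a strategy.

Every pair $(s,(m,K))$ with $s\in K$ is reachable. To see this, take a sequence of observations that can lead to $(m,K)$. Some path with these observations ends in $s$, and memory updates depend only on observations. By Lemma 2.5, the controller is correct. ∎

**Complexity.** Let $\ell=|S|$. The rank of $\mathcal A_0$ is at most $r=\ell|P|\le\ell^2$, which bounds the depth of the recursion.

A context is determined by one public component and a subset of $S\times X$. This is where the hierarchy saves a tower of exponentials. Passing to a commitment arena replaces $X$ and $Q$ by sets of sizes at most

$$|X|\cdot 2^{\ell}\qquad\text{and}\qquad |Q|\cdot 2^{\ell|X|}.$$

At depth $k$ we therefore have $|X|\le 2^{\ell(k+1)}$ and $|Q|\le 2^{k\ell\,2^{\ell k}}$. So the numbers of nodes and of contexts in all arenas are bounded by some $\Lambda$ that is doubly exponential in $\ell$.

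One call performs at most $\Lambda+1$ rounds of deletion. Each round computes $|P|$ sequences with at most $\Lambda+1$ distinct terms. The call thus makes $O(|P|\Lambda^2)$ recursive calls, and its remaining work is polynomial in $\Lambda$ and $|\mathcal G|$. The total time is $(\Lambda|\mathcal G|)^{O(r+1)}$, which is doubly exponential. The controller of Lemma 4.6 obeys the same bound.

**Proof of Theorem 2.8.** The upper bound follows from Proposition 5.1 and the analysis above.

For the lower bound we use two results of [3]. First, almost-sure reachability in games with signals is 2EXPTIME-hard even when the first player is better informed. Second, in such a game either she has a finite-memory strategy that wins almost surely against all strategies, or her opponent has a finite-memory strategy that wins with positive probability against all strategies. So restricting to finite memory does not change the answer. It remains to make the target states absorbing with priority 0, and to give all other states priority 1. ∎

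### 5.2 When Adam is better informed

Here we follow [2] directly. We describe Adam's strategies by an automaton, and narrow it, in the sense of [13], to Eve's observations.

**Strategy trees.** A *strategy tree* is a map $t:(A\times C)^*\to 2^A\setminus\{\emptyset\}$. A strategy $\sigma$ with deterministic updates induces a regular tree $t_\sigma$, which gives the actions played after each sequence of observations. Every regular strategy tree arises in this way.

A *path from $(u,s)$* is a finite sequence of consecutive transitions from $s$ in which Eve's actions are allowed by $t$, starting at the node $u$. Its *view* is the sequence of Adam's observations. The pair $(u,s)$ is *reachable* if some path from $(\varepsilon,s_\iota)$ ends in $s$ and gives Eve the observations $u$.

Let $\rho:(B\times D)^*\to2^B\setminus\{\emptyset\}$. An *outcome* is a path from $(u,s)$ in which each action of Adam is allowed by $\rho$ at the preceding view. We call $\rho$ a *$p$-refutation from $(u,s)$* if every outcome ends in a priority at least $p$, and extends to an outcome that ends in priority $p$.

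**Lemma 5.2.** In any game, a strategy $\sigma$ with deterministic updates is not winning iff, for some $p\in P$, the tree $t_\sigma$ has a $p$-refutation from a reachable pair.

*Proof.* Suppose that $\sigma$ is not winning. Take $\tau$, a $p$-bad component $\Gamma$ and $(s,m,n)\in\Gamma$ as in Lemma 2.5. There is a reachable pair $(u,s)$ such that $u$ leads to $m$.

Let $N(w)$ be the set of memory states that $\tau$ can reach from $n$ by playing the actions and receiving the signals in $w$. Let $\rho(w)$ be the union of their action sets, or any nonempty set if $N(w)=\emptyset$.

By induction, if an outcome with view $w$ ends in $s'$ with memory $m'$ for Eve, then $N(w)\neq\emptyset$ and $(s',m',n')\in\Gamma$ for all $n'\in N(w)$. So $\Omega(s')\ge p$, and a path of $\Gamma$ extends the outcome to priority $p$.

Conversely, let $\rho$ be a $p$-refutation from a reachable pair $(u,s)$. For each view $w$ of an outcome, let $\beta(w)\subseteq S\times M$ collect the final pairs of the outcomes with that view. Let $\tau$ have these sets as memory states. At $\beta$ it plays every action that belongs to $\rho(w)$ for some $w$ with $\beta(w)=\beta$. Its update is well defined, since $\beta(w(b,d))$ depends only on $\beta(w)$ and $(b,d)$.

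Start the product in $s$, with Eve's memory after $u$ and Adam's memory $\beta(\varepsilon)$. Every vertex $(s',m',\beta)$ reached satisfies $(s',m')\in\beta$. So it has priority at least $p$ and can reach priority $p$. Any bottom component reached is $p$-bad, and Lemma 2.5 applies. ∎

**Lemma 5.3.** Suppose that Adam is better informed. For each $p\in P$ one can build an alternating Büchi tree automaton $\mathcal B_p$, with at most $3^{|S|}$ states, with the following property. For $\Omega(s)\ge p$, it accepts $t$ from the node $u$ and the state $(\{s\},\emptyset)$ iff there is a $p$-refutation from $(u,s)$.

*Proof.* We use the breakpoint construction [14]. States are pairs $(\beta,\gamma)$ with $\gamma\subseteq\beta\subseteq\{s:\Omega(s)\ge p\}$ and $\beta\neq\emptyset$. They are accepting when $\gamma=\emptyset$. A round of the acceptance game at the node $u'$ goes as follows.

1. The existential player chooses a nonempty $Y\subseteq B$. For each $s'\in\gamma$ of priority other than $p$, she selects a transition from $s'$ whose actions lie in $t(u')$ and $Y$.
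2. The universal player chooses the label $(a,b,c,d)$ of a transition from $\beta$, with $a\in t(u')$ and $b\in Y$.
3. Let $\beta'$ be the set of states reached from $\beta$ with this label. If it contains a priority below $p$, the existential player loses.
4. If $\gamma=\emptyset$, let $\gamma'=\beta'$. Otherwise let $\gamma'$ be the set of endpoints of the selected transitions that carry this label. The game continues at $u'(a,c)$ in the state $(\beta',\gamma')$.

Since $d$ determines $(a,c)$, sequences of universal moves correspond exactly to views. The choices of $Y$ in an existential strategy thus define a map $\rho$. After the view $w$, the set $\beta$ consists of the endpoints of the outcomes with that view.

Suppose that the strategy is winning. Then no outcome meets a priority below $p$. Given an outcome, extend it arbitrarily until one round after $\gamma$ is empty. Its endpoint is then in $\gamma$. From there on, follow the selected transitions. If priority $p$ were never reached, $\gamma$ would stay nonempty forever. So $\rho$ is a $p$-refutation.

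Conversely, let $\rho$ be a $p$-refutation. After the view $w$, choose $Y=\rho(w)$. For each state of $\gamma$ that needs a transition, select the first one of a shortest extension to priority $p$. The largest remaining distance in $\gamma$ decreases at each round, so $\gamma$ is empty infinitely often. ∎

**Proof of Theorem 2.9.** Consider the alternating automaton that universally follows all paths from $(\varepsilon,s_\iota)$, keeping the game state in its own state. At each pair $(u,s)$, and for each $p\in P$ with $\Omega(s)\ge p$, it launches the dual of $\mathcal B_p$ from $(\{s\},\emptyset)$. It has exponentially many states. By Lemmas 5.2 and 5.3, it accepts $t_\sigma$ iff $\sigma$ is winning.

By the simulation theorem [15], it has an equivalent nondeterministic parity automaton of doubly exponential size with exponentially many priorities. Emptiness of the latter is decidable in doubly exponential time. If its language is nonempty, it contains a regular tree with at most as many distinct subtrees as the automaton has states [17]. This tree gives a winning strategy with deterministic updates. ∎

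## 6 Applications

### 6.1 One-sided games

The results of [10, 16] concern a perfectly informed opponent. We obtain the other one-sided case.

**Corollary 6.1.** If Eve is better informed and her signal also determines the next state, the almost-sure problem is in EXPTIME.

*Proof.* Restrict $\mathcal A_0$ to singleton beliefs. Its rank is at most $|P|$. In every commitment arena the set $Z$ equals the belief, so the private component is just the current state. Each level multiplies $|Q|$ by at most $2^{|S|}$. Hence $\Lambda$ is singly exponential, and so is the running time. ∎

### 6.2 Memory bounds

**Corollary 6.2.** In the settings of Theorems 2.8 and 2.9, if Eve can win then she can win with doubly exponential memory. For arbitrary games there is no computable bound on the memory needed by winning strategies with deterministic updates.

*Proof.* The first claim follows from the constructions above. For the second, the proof of Lemma 5.2 shows that, for deterministic updates, it suffices to check the criterion of Lemma 2.5 against strategies with at most $2^{|S||M|}$ memory states. So one can decide whether a given $\sigma$ is winning. A computable bound would leave finitely many supports to try, contradicting Theorem 2.6. ∎

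## 7 Conclusion

Restricting to finite memory makes almost-sure parity decidable against an absent or perfectly informed opponent. We showed that it does not do so when both players have imperfect information, and that a hierarchy in either direction gives a doubly exponential algorithm. For a better-informed Eve, this required putting the quantifiers back in hierarchical order, by means of nested commitments.

The undecidability result holds for both kinds of memory update, but each positive result concerns one kind. We have not settled the case of a better-informed Eve with deterministic updates, nor that of a better-informed Adam who cannot see Eve's randomised updates. We have also not treated winning with positive probability.
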